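\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\kl}{D_{\mathrm{KL}}}
\newcommand{\Tr}{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Self-normalized concentration in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

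\begin{abstract}
We extend the log-determinant inequality for self-normalized martingales from Hilbert spaces to all UMD Banach spaces, including $L^p$ spaces and Schatten classes for $1<p<\infty$. The log-determinant is replaced by the log-Laplace transform of the squared norm of a Gaussian vector whose covariance is the \emph{realized} quadratic variation. The bound is time-uniform and dimension-free, and for Gaussian noise in a Hilbert space it is exactly the classical one. In its exponential form it is optimal at every covariance, up to a constant depending only on the space. Thus collecting data adaptively costs at most a logarithmic factor over fixing the same design in advance. We also obtain a bound for arbitrary square-integrable martingales, an empirical Bernstein inequality, and versions of all three bounds for 2-smooth spaces. This answers a question of Chugg and Ramdas. The proof is variational, but changes measure on the sample space and uses no prior on the parameter.
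\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Much of the theory of inference from adaptively collected data rests on one inequality \cite{pena2004,abbasi2011}. Let $S_t=\sum_{s\le t}\eps_sx_s$ and $V_t=\sum_{s\le t}x_s\otimes x_s$, where the $x_s$ are predictable vectors in a Hilbert space and the $\eps_s$ are 1-sub-Gaussian. For fixed $\rho>0$, with probability $1-\delta$, at every stopping time $\tau$,
\begin{equation}\label{eq:classical}
\sup_{\theta\ne0}\frac{\la\theta,S_\tau\ra^2}{V_\tau(\theta)+\rho\|\theta\|^2}\le\log\det(I+V_\tau/\rho)+2\log(1/\delta),
\end{equation}
where $V_t(\theta)=\sum_{s\le t}\la\theta,x_s\ra^2$. The right side depends only on the design that was actually used. It does not depend on the rule that produced the design, or on the other designs that rule might have produced.

The left side of \eqref{eq:classical} makes sense for any norm, and the natural norm is often not Euclidean. Sparsity leads to $\ell_1$, low rank to the nuclear norm, and inhomogeneous smoothness to Besov norms. For such norms there is no determinant, and no Gaussian prior to mix over. Chugg and Ramdas \cite{chugg2025} end their study of determinant-based bounds by asking whether self-normalized inequalities, and the variational method behind theirs, extend to Banach spaces. We consider a strong form of their question:
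\begin{quote}
\emph{In a Banach space, is a self-normalized martingale controlled by the fixed-design complexity of its realized variance?}
\end{quote}

We show that it is, in every UMD space. If $G_V$ is a centered Gaussian vector with covariance $V$, then in a Hilbert space
\begin{equation}\label{eq:identity}
\log\det(I+V/\rho)=-2\log\E\exp\big(-\|G_V\|^2/2\rho\big).
\end{equation}
The right side, which we call $\Gamma_\rho(V)$, is defined for every norm. Our main result is that, for Gaussian noise, \eqref{eq:classical} holds with $\Gamma_{\rho/\beta^2}(V_\tau)$ in place of the log-determinant. Here $\beta$ is a martingale constant of the space, equal to 1 for Hilbert spaces. Sub-Gaussian noise costs a further factor $\pi/2$. We also show that $\Gamma$ is the correct quantity at every $V$, and that some geometric hypothesis is unavoidable.

\subsection{History \& Related Work}

Inequality \eqref{eq:classical} comes from the method of mixtures \cite{pena2004,abbasi2011}, and holds in infinite dimensions \cite{abbasi2013}. Recent work has concentrated on weakening the assumption on the noise. For sub-$\psi$ processes in $\R^d$, Whitehouse, Wu and Ramdas \cite{whitehouse2023} give bounds in terms of the condition number, and Chugg and Ramdas \cite{chugg2025} in terms of the determinant. Bernstein-type bounds in Hilbert spaces appear in \cite{akhavan2025,metelli2025,martinez2025}, and Janz \cite{janz2026} proves a Bennett inequality for general bounded Hilbert-valued martingales. All of these results use a Euclidean regularizer.

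In Banach spaces, the available inequalities bound $\|S_t\|$ itself. Pinelis \cite{pinelis1994} treats 2-smooth spaces, and \cite{martinez2024} gives an empirical version. In UMD spaces, decoupling \cite{garling1990,hnvw} compares $S_t$ with a Gaussian vector having its quadratic variation as covariance; see Yaroslavtsev \cite{yaroslavtsev2020} for general martingales. Decoupling concerns a norm that is fixed in advance, whereas the norm in \eqref{eq:classical} depends on the whole path. See Table~\ref{tab}.

Online learning offers another route to non-Euclidean confidence sets \cite{abbasi2012}. The general regret bounds for curved losses involve sequential covering numbers \cite{rakhlin2014}, which are worst-case over designs. The result closest in spirit to ours is that of Foster, Rakhlin and Sridharan \cite{foster2017}. For Lipschitz losses in UMD spaces, they bound regret by the Rademacher complexity of the observed covariates. That quantity is not localized, so it does not give the fast rates that self-normalization provides.

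For a deterministic design, our inequality is a case of the functional Blaschke--Santal\'o inequality. Lemma~\ref{lem:triangular} borrows the idea of a time-reversed coupling from the proof of that inequality by Courtade, Fathi and Mikulincer \cite{courtade2024} (see also \cite{lehec2025}). We implement it with the triangular maps used by Talagrand \cite{talagrand1996}. The fixed-design comparison in Theorem~\ref{thm:optimal} is closely related to work on the Wills functional, local Gaussian widths and small ball probabilities \cite{mourtada2023,pathak2026,mourtada2026}. We prove the form we need directly; our contribution is the adaptive theory.

\begin{table}[t]
\centering\small
\begin{tabular}{r|c|c|c|c}
&\emph{Space}&\emph{Condition}&\emph{Self-normalized}&\emph{Dependence}\\\hline
\cite{pena2004,abbasi2011,abbasi2013}&Hilbert&sub-Gaussian&\checkmark&$\det V_t$\\
\cite{whitehouse2023}&$\R^d$&sub-$\psi$&\checkmark&condition number\\
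\cite{chugg2025}&$\R^d$&sub-$\psi$&\checkmark&$\det V_t$\\
\cite{janz2026}&Hilbert&bounded&\checkmark&$\det V_t$\\
\cite{pinelis1994,martinez2024}&2-smooth&Bernstein, bounded&&norms of increments\\
\cite{yaroslavtsev2020}&UMD&moments&&$\E\|G_{V_t}\|^2$\\
\textbf{This work}&UMD, 2-smooth&sub-Gaussian, $L^2$, bounded&\checkmark&$\Gamma$, $\Lambda$
\end{tabular}
\caption{Concentration for vector-valued martingales. Both $\Gamma$ (Definition~\ref{def:gamma}) and $\Lambda$ (Section~\ref{sec:smooth}) equal the log-determinant in a Hilbert space.}
\label{tab}
\end{table}

\subsection{Contributions and outline}

Section~\ref{sec:prelim} states a variational template, from which all our concentration bounds follow. Section~\ref{sec:subg} gives the Banach space form of \eqref{eq:classical} (Theorem~\ref{thm:main}), proves its optimality (Theorem~\ref{thm:optimal}), and shows that it forces a decoupling property of the space (Proposition~\ref{prop:necessary}). Section~\ref{sec:general} removes all tail assumptions beyond a second moment, and then treats 2-smooth spaces. Section~\ref{sec:eb} gives an empirical Bernstein inequality.

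Appendix~\ref{app:regression} applies the results to regression. In particular, it shows that an online forecaster can match, up to a constant and on every covariate sequence, the best forecaster that knows the covariates in advance. The proofs of the main results are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a real separable reflexive Banach space with dual $X^*$. We write $\|\cdot\|$ for both norms. Processes are adapted to a filtration $(\F_t)_{t\ge0}$, and $\E_t=\E[\,\cdot\,|\F_t]$. For $y\in X$, let $y\otimes y$ denote the quadratic form $\theta\mapsto\la\theta,y\ra^2$ on $X^*$. Given a nonnegative continuous quadratic form $V$ and $\rho>0$, the \emph{self-normalized norm} of $x\in X$ is
\[
\|x\|_{V,\rho}=\sup_{\theta\ne0}\frac{\la\theta,x\ra}{\sqrt{V(\theta)+\rho\|\theta\|^2}}.
\]
In a Hilbert space this is $\|x\|_{(V+\rho I)^{-1}}$. Optimizing over the length of $\theta$ gives
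\begin{equation}\label{eq:offset}
\tfrac12\|x\|_{V,\rho}^2=\sup_{\theta\in X^*}\Big\{\la\theta,x\ra-\tfrac12V(\theta)-\tfrac\rho2\|\theta\|^2\Big\}.
\end{equation}

Throughout, $g_1,g_2,\dots$ are independent standard normal variables, independent of the data, and $\E_g$ averages over them alone.

\begin{definition}[Gaussian log-determinant]\label{def:gamma}
For $V=\sum_{s\le n}y_s\otimes y_s$, let $G_V=\sum_{s\le n}g_sy_s$, whose law depends only on $V$. Define
\[
\Gamma_\rho(V)=-2\log\E_g\exp\big(-\|G_V\|^2/2\rho\big).
\]
\end{definition}

In a Hilbert space, diagonalizing $V$ gives \eqref{eq:identity}. In general, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Gamma_\rho(V)\le\rho^{-1}\E_g\|G_V\|^2,\qquad \Gamma_{\rho/b^2}(V)\le b^2\,\Gamma_\rho(V)\quad(b\ge1).
\end{equation}

\begin{definition}[Randomization constant]\label{def:beta}
Let $\beta=\beta(X)\ge1$ be the least constant such that every square-integrable martingale $(\theta_s)_{s=0}^n$ in $X^*$, on any probability space, satisfies
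\[
\E\Big\|\sum_{s=1}^ng_s(\theta_s-\theta_{s-1})\Big\|^2\le\beta^2\,\E\|\theta_n\|^2.
\]
\end{definition}

Recall that a space is UMD if changing the signs of martingale differences changes the $L^2$ norm of their sum by at most a constant factor. The following facts are standard \cite{hnvw}.
\begin{enumerate}
\item For a Hilbert space, $\beta=1$ by orthogonality.
\item For every UMD space, $\beta<\infty$. Indeed, $X^*$ is UMD, which gives the inequality with random signs. It also has finite cotype, so Gaussian and Rademacher sums are comparable. This covers $L^p$, Schatten, Sobolev and Besov spaces with exponents in $(1,\infty)$.
\item For $L^p$ and the Schatten class $S^p$ with $p\ge2$, $\beta=O(p)$ (see \cite{randrianantoanina2002} for $S^p$). Taking $p\asymp\log d$ shows that $\beta=O(\log d)$ when $\theta$ carries the $\ell_1^d$ norm or the nuclear norm on $d\times d$ matrices.
\end{enumerate}
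We assume $\beta<\infty$ whenever $\beta$ appears.

A nonnegative adapted process $(E_t)$ is an \emph{e-process} if $\E E_\tau\le1$ for all bounded stopping times $\tau$. Stopping at the first crossing gives $P(\exists t:E_t\ge1/\delta)\le\delta$. Hence each of our tail bounds holds on one event, simultaneously for all times and all finite stopping times.

To state the template, define
\[
\chi(u)=\begin{cases}u^2/2,&|u|\le1,\\ 1/2+\log|u|,&|u|>1,\end{cases}
\qquad h_\lambda(a)=\exp\big\{\lambda^2/2-\chi(\lambda-a)\big\}.
\]
Thus $h_\lambda(a)=e^{\lambda a-a^2/2}$ when $|\lambda-a|\le1$. For $\lambda\in(0,1]$ we have $h_\lambda(0)=1$ and $h_\lambda\le e^{1/2}$.

\begin{proposition}[Variational template in a Banach space]\label{prop:template}
Let $(Y_t)$ be an adapted sequence in $X$, and let $W_t=\sum_{s\le t}Y_s\otimes Y_s$. Fix $\rho>0$, $\lambda\in(0,1]$ and a nonempty closed convex set $\Theta\subseteq X^*$. Let $c_t:\Theta\to\R$ be $\F_{t-1}$-measurable random functions, convex and continuous in $\theta$. Suppose that
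\begin{equation}\label{eq:hyp}
\E_{t-1}h_\lambda(\la\theta,Y_t\ra)\le e^{c_t(\theta)}
\end{equation}
for every bounded $\F_{t-1}$-measurable $\theta$ with values in $\Theta$. Then $(e^{Z_t})$ is an e-process, where
\[
Z_t=\sup_{\theta\in\Theta}\Big\{\sum_{s\le t}\big(\lambda\la\theta,Y_s\ra-c_s(\theta)\big)-\tfrac12W_t(\theta)-\tfrac\rho2\|\theta\|^2\Big\}-\tfrac12\Gamma_{\rho/\beta^2}(W_t).
\]
\end{proposition}

The hypothesis is one-dimensional, and the conclusion is uniform over $\Theta$. Here is the idea; the proof is in Appendix~\ref{proof:template}. By the Donsker--Varadhan formula, we must show $\E_QZ_n\le\kl(Q\|P)$ for a tilted law $Q$ of the data. Let $\hat\theta$ be the maximizer in $Z_n$. Consider its Doob martingale $\theta_s=\E_Q[\hat\theta|\F_s]$, with increments $\eta_s$. The terms involving the predictable vector $\theta_{s-1}$ are paid for by $\kl(Q\|P)$, through \eqref{eq:hyp}. What remains is a gain from the diagonal terms $\la\eta_s,Y_s\ra$ and a penalty from the terms $\la\eta_s,Y_k\ra^2$ with $k<s$. The next lemma bounds the gain minus the penalty on each path. Let
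\[
\varphi(b)=\inf_{l>0}\Big\{l|b|+\tfrac12(l^2-1)-\log l\Big\}.
\]

\begin{lemma}[Triangular inequality]\label{lem:triangular}
For all $y_1,\dots,y_n\in X$, $\eta_1,\dots,\eta_n\in X^*$ and $r>0$,
\[
\sum_s\varphi(\la\eta_s,y_s\ra)-\frac12\sum_{k<s}\la\eta_s,y_k\ra^2\le\frac r2\,\E_g\Big\|\sum_sg_s\eta_s\Big\|^2+\frac12\Gamma_r\Big(\sum_sy_s\otimes y_s\Big).
\]
\end{lemma}

The lemma is deterministic and holds for every norm. The geometry of $X$ is used once, to bound the first term on the right by Definition~\ref{def:beta}.

\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and $\phi$ for the standard normal density. A law $\mu$ is below $\nu$ in the convex order if $\int f\,d\mu\le\int f\,d\nu$ for all convex $f$. The parameter $\delta$ always lies in $(0,1)$.

\section{Sub-Gaussian Processes}\label{sec:subg}

Fix $k\ge1$. Let $x_{t,1},\dots,x_{t,k}\in X$ be $\F_{t-1}$-measurable and let $\eps_t\in\R^k$ be $\F_t$-measurable. Put
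\[
S_t=\sum_{s\le t}\sum_{j\le k}\eps_{s,j}x_{s,j},\qquad V_t=\sum_{s\le t}\sum_{j\le k}x_{s,j}\otimes x_{s,j}.
\]
We call the noise \emph{$\sigma$-dominated} if the law of $\eps_t$ given $\F_{t-1}$ is almost surely below $N(0,\sigma^2I_k)$ in the convex order. Standard Gaussian noise is $1$-dominated. Suppose instead that $\E_{t-1}e^{\la u,\eps_t\ra}\le e^{|u|^2/2}$ for all $u\in\R^k$. Then the noise is $\sqrt{\pi/2}$-dominated if $k=1$ \cite[Theorem 1]{zhang2026}. For every $k$ it is $\sigma_0$-dominated, where $\sigma_0$ is a universal constant \cite[Theorem 1.1]{vanhandel2025}. In finite dimensions, the setting therefore includes all sub-Gaussian increments with a predictable covariance proxy.

\begin{theorem}\label{thm:main}
Suppose the noise is $\sigma$-dominated, and fix $\rho>0$. Then
\[
\exp\Big\{\frac1{2\sigma^2}\|S_t\|_{V_t,\rho}^2-\frac12\Gamma_{\rho/\beta^2}(V_t)\Big\}
\]
is an e-process. In particular, with probability $1-\delta$, for every stopping time $\tau$,
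\begin{equation}\label{eq:main}
\|S_\tau\|_{V_\tau,\rho}^2\le\sigma^2\Big(\Gamma_{\rho/\beta^2}(V_\tau)+2\log(1/\delta)\Big).
\end{equation}
\end{theorem}

The design need not be bounded, and the geometry of the space does not affect the confidence term. For Gaussian noise in a Hilbert space, \eqref{eq:main} is \eqref{eq:classical}. The proof (Appendix~\ref{proof:main}) cuts each Gaussian step into many small ones. On small steps $h_\lambda(a)=e^{\lambda a-a^2/2}$, so the template applies with a compensator that vanishes in the limit.

\subsection{Optimality and the price of adaptivity}

If the design is deterministic with Gram form $V$ and the noise is standard Gaussian, then $S_n$ has the law of $G_V$. Two natural benchmarks are therefore
\[
m_\rho(V)=\E_g\|G_V\|_{V,\rho}^2,\qquad w_\rho(V)=2\log\E_g\exp\big(\tfrac12\|G_V\|_{V,\rho}^2\big).
\]
In a Hilbert space, $m_\rho(V)=\Tr(V(V+\rho I)^{-1})$ is the effective dimension. In any space, $\|G_V\|_{V,\rho}$ is a 1-Lipschitz function of $g$, so it lies within $O(1)$ of $\sqrt{m_\rho(V)}$ with high probability.

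\begin{theorem}\label{thm:optimal}
In any Banach space, for every $V=\sum_{s\le n}y_s\otimes y_s\ne0$ and every $\rho>0$,
\begin{equation}\label{eq:sandwich}
\Gamma_\rho(V)\le6\int_\rho^\infty m_r(V)\,\frac{dr}r\le12\,w_\rho(V),
\end{equation}
and
\begin{equation}\label{eq:log}
\Gamma_\rho(V)\le6\,m_\rho(V)\log\Big(\frac{e\,\E_g\|G_V\|^2}{\rho\,m_\rho(V)}\Big).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{proof:optimal}. There are two consequences for Gaussian noise.

First, suppose that some function $C(V)$ can replace $\Gamma_{\rho/\beta^2}(V)$ in the e-process of Theorem~\ref{thm:main}. Deterministic designs give $C(V)\ge w_\rho(V)$. By \eqref{eq:jensen} and \eqref{eq:sandwich},
\[
C(V)\ge\frac{\Gamma_{\rho/\beta^2}(V)}{12\beta^2}\qquad\text{for every }V.
\]

Second, \eqref{eq:main} and \eqref{eq:log} bound $\|S_\tau\|^2_{V_\tau,\rho}$ by $6\beta^2m_\rho(V_\tau)$ times a logarithm, plus $2\log(1/\delta)$. The quantity $m_\rho(V_\tau)$ is the mean that the same statistic would have had if the realized design had been fixed in advance. Under a polynomial bound $m_r(V_\tau)\le Ar^{-a}$ with $a>0$, the logarithm disappears, since then $\Gamma_\rho(V_\tau)\le6A\rho^{-a}/a$.

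\subsection{A geometric hypothesis is necessary}

\begin{proposition}\label{prop:necessary}
Take $k=1$ and standard Gaussian noise.
\begin{enumerate}
\item[(a)] Suppose the e-process property of Theorem~\ref{thm:main} holds in a space $X$, for all $\rho$ and all designs, with a constant $b$ in place of $\beta$. Then $X$ has the decoupling property: $\E\|\sum_s\eps_sx_s\|^2\le b^2\,\E\|\sum_sg_sx_s\|^2$ for all finite predictable sequences $(x_s)$.
\item[(b)] In $\ell_\infty^d$ with $d=2^n$, there is a design such that $\Gamma_{n/b^2}(V_n)\le36b^2$ for all $b>0$, while $\|S_n\|_{V_n,n}^2\ge n/4$ with probability tending to one.
\end{enumerate}
\end{proposition}

By (b), even the tail bound \eqref{eq:main} requires a constant of order at least $\sqrt{\log d}$ in $\ell_\infty^d$. No dimension-free version holds for all norms. The proof is in Appendix~\ref{proof:necessary}.

\section{General Martingales}\label{sec:general}

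\subsection{A bound under second moments}

Let $S_t=\sum_{s\le t}Y_s$ be a martingale in $X$ with $\E\|Y_s\|^2<\infty$ for all $s$. Its empirical and predictable quadratic variations are the forms
\[
[S]_t(\theta)=\sum_{s\le t}\la\theta,Y_s\ra^2,\qquad\la S\ra_t(\theta)=\sum_{s\le t}\E_{s-1}\la\theta,Y_s\ra^2.
\]
We compute the second with regular conditional distributions, so it is continuous in $\theta$.

\begin{theorem}\label{thm:general}
Fix $\rho>0$ and let $V_t=[S]_t+2\la S\ra_t$. Then $\exp\{\frac12\|S_t\|_{V_t,\rho}^2-\frac12\Gamma_{\rho/\beta^2}([S]_t)\}$ is an e-process. In particular, with probability $1-\delta$, for every stopping time $\tau$,
\[
\|S_\tau\|_{V_\tau,\rho}^2\le\Gamma_{\rho/\beta^2}([S]_\tau)+2\log(1/\delta).
\]
\end{theorem}

The proof is in Appendix~\ref{proof:general}. The increments may be heavy-tailed, and their conditional covariances may have infinite rank. The normalizer is three times the one in Delyon's inequality \cite{delyon2009}. The radius involves only the observed increments.

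\begin{remark}
Suppose the increments satisfy a conditional sub-$\psi$ bound with a predictable variance proxy, where $\psi(\lambda)\sim\lambda^2/2$ as $\lambda\to0$. The proxy then dominates $\la S\ra_t$, and may replace it in Theorem~\ref{thm:general}. The term $[S]_t$ remains in the normalizer.
\end{remark}

\subsection{Smooth spaces}\label{sec:smooth}

A space is \emph{$(2,D)$-smooth} if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2$ for all $x,y$ \cite{pinelis1994}. Such a space need not be UMD. Here we replace $\Gamma$ by an elliptical potential. For $W_s=\sum_{j\le s}y_j\otimes y_j$, let
\[
\Lambda_r(y_1,\dots,y_n)=\sum_{s\le n}\log\big(1+\|y_s\|_{W_{s-1},r}^2\big).
\]
In a Hilbert space this equals $\log\det(I+W_n/r)$, by the matrix determinant lemma.

\begin{theorem}\label{thm:smooth}
Let $X$ be $(2,D)$-smooth. Then Proposition~\ref{prop:template} and Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:eb} hold with each term $\Gamma_{\rho/\beta^2}(\sum_sy_s\otimes y_s)$ replaced by $\Lambda_{\rho/D^2}(y_1,y_2,\dots)$, the vectors being listed in order of time.
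\end{theorem}

The proof is in Appendix~\ref{proof:smooth}. Unlike $\Gamma$, the potential $\Lambda$ can be far from optimal on a given design; see Example~\ref{ex:lp}.

\section{An Empirical Bernstein Inequality}\label{sec:eb}

For bounded observations, the unknown form $\la S\ra_t$ can be dropped. Let $(\xi_t)$ be adapted in $X$ with $\E_{t-1}\xi_t=\mu$. As in \cite{howard2021,chugg2025}, we center at an arbitrary adapted estimate $(\hat\mu_t)$, and put
\[
Y_t=\xi_t-\hat\mu_{t-1},\qquad W_t=\sum_{s\le t}Y_s\otimes Y_s,\qquad\Delta_t=\Gamma_{\rho/\beta^2}(W_t)+2\log(1/\delta).
\]

\begin{theorem}\label{thm:eb}
Fix $\rho>0$, and suppose that $\|Y_t\|\le c$ for all $t$, where $c>0$. Then, with probability $1-\delta$, for every stopping time $\tau$,
\[
\Big\|\sum_{s\le\tau}(\xi_s-\mu)\Big\|_{W_\tau,\rho}\le2\sqrt{\Delta_\tau}+\frac{2c\,\Delta_\tau}{\sqrt\rho}.
\]
\end{theorem}

The proof is in Appendix~\ref{proof:eb}. The result is informative in $\R^d$ as well. The empirical Bernstein bound of \cite{chugg2025} has somewhat smaller numerical constants, but it carries an iterated logarithm and a factor that is infinite whenever the variance process is singular. Theorem~\ref{thm:eb} has neither.

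\section{Conclusion}

The log-determinant bound does not depend on Euclidean structure. Once the determinant is read as a Gaussian Laplace transform, the inequality holds in every UMD space, and its exponential form is optimal at every realized design up to a constant.

Three questions remain open here. Our sufficient condition, $\beta<\infty$, is not shown to coincide with the necessary condition of Proposition~\ref{prop:necessary}; the space $L^1$ is the natural test case. Our hypotheses concern the conditional laws of the increments, and we do not know what survives under the weaker directional sub-$\psi$ definition used in \cite{whitehouse2023,chugg2025}. Finally, it would be useful to have a Freedman-type bound whose normalizer is $\la S\ra_t$ alone.

\appendix

\section{Regression with Adaptive Designs}\label{app:regression}

Let $y_t=\la\theta_*,x_t\ra+\eps_t$, where $\theta_*\in X^*$, the $x_t$ are predictable, and the scalar noise is $\sigma$-dominated. Let $\hat\theta_t$ minimize $\sum_{s\le t}(y_s-\la\theta,x_s\ra)^2+2\rho\|\theta\|^2$.

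\begin{corollary}\label{cor:ridge}
With probability $1-\delta$, for every stopping time $\tau$,
\[
V_\tau(\hat\theta_\tau-\theta_*)+\rho\|\hat\theta_\tau-\theta_*\|^2\le4\sigma^2\big(\Gamma_{\rho/\beta^2}(V_\tau)+2\log(1/\delta)\big)+8\rho\|\theta_*\|^2.
\]
\end{corollary}

\begin{proof}
Let $v=\hat\theta_\tau-\theta_*$, and let $R^2$ be the left side. Comparing the objective at $\hat\theta_\tau$ and at $\theta_*$ gives $V_\tau(v)+2\rho\|\hat\theta_\tau\|^2\le2\la v,S_\tau\ra+2\rho\|\theta_*\|^2$. Since $\|v\|^2\le2\|\hat\theta_\tau\|^2+2\|\theta_*\|^2$,
\[
R^2\le2R\|S_\tau\|_{V_\tau,\rho}+4\rho\|\theta_*\|^2\le\tfrac12R^2+2\|S_\tau\|^2_{V_\tau,\rho}+4\rho\|\theta_*\|^2.
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:lp}
Let $X=\ell_p$ with $2<p<\infty$, and suppose $\|\theta_*\|\le1$. The sampler may query any vector. Suppose that, on the realized path, it queries only coordinate vectors, choosing $e_j$ a total of $N_j$ times in $n$ rounds. Take $\rho=n^{p/(3p-2)}$, and let $A=\{j:N_j>n/\rho\}$, so that $|A|\le\rho$. The coordinates of $G=G_{V_n}$ are independent, and $\|G\|_p^2\le\|G_A\|_2^2+\|G_{A^c}\|_p^2$. Hence
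\[
\Gamma_\rho(V_n)\le\rho\log(1+n/\rho)+\frac{C_p}\rho\Big(\sum_{j\notin A}N_j^{p/2}\Big)^{2/p}\le\rho\log(1+n/\rho)+C_p\rho.
\]
For fixed $\delta$, Corollary~\ref{cor:ridge} bounds the total squared prediction error by $O(n^{p/(3p-2)}\log n)$. For $p=4$ this is $n^{2/5}\log n$. By contrast, if $\sqrt n$ coordinates are each queried $\sqrt n$ times, then the bounds based on \eqref{eq:classical} or on $\Lambda$ are of order at least $\sqrt n$ for every $\rho$. A coordinatewise argument could handle this particular path, but Corollary~\ref{cor:ridge} needs no advance restriction on the sampler.
\end{example}

The e-process form of Theorem~\ref{thm:main} also has a consequence for individual sequences. In round $t$, a forecaster sees $x_t$, issues a density $p_t$ on $\R$, and then sees $y_t$. Its regret against $\theta$ is
\[
\mathrm{Reg}_n(\theta)=\sum_{t\le n}\log\frac{\phi(y_t-\la\theta,x_t\ra)}{p_t(y_t)}.
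\]

\begin{corollary}
Fix $n$, $\rho>0$ and a finite set $\mathcal X\subseteq X$ of any size. There is a forecaster such that, for all $x_1,\dots,x_n\in\mathcal X$, all $y_1,\dots,y_n\in\R$ and all $\theta\in X^*$,
\[
\mathrm{Reg}_n(\theta)\le\tfrac\rho2\|\theta\|^2+\tfrac12\Gamma_{\rho/\beta^2}(V_n).
\]
Conversely, for each sequence $x_1,\dots,x_n$, no forecaster can replace the last term by a number smaller than $\Gamma_\rho(V_n)/24$, even if it is told the sequence in advance.
\end{corollary}

\begin{proof}
We use backward induction, as for contextual normalized maximum likelihood \cite{liu2024}. Define
\[
U_n=\exp\Big\{\tfrac12\Big\|\sum_ty_tx_t\Big\|_{V_n,\rho}^2-\tfrac12\Gamma_{\rho/\beta^2}(V_n)\Big\},\qquad U_{t-1}=\max_{x_t\in\mathcal X}\int U_t\,\phi(y_t)\,dy_t.
\]
These functions are finite, because $U_n\le e^{\kappa|y|^2/2}$ for some $\kappa<1$. The maximizers define a predictable design under which $U_0=\E U_n$ for standard Gaussian $y_t$. So $U_0\le1$ by Theorem~\ref{thm:main}. Take $p_t(y_t)$ proportional to $U_t\,\phi(y_t)$. Then $p_t(y_t)\ge\phi(y_t)U_t/U_{t-1}$, and so $\prod_tp_t(y_t)\ge U_n\prod_t\phi(y_t)$. By \eqref{eq:offset}, this is the stated bound.

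If the bound holds with a number $C$ as its last term, then $\prod_tp_t(y_t)\ge\exp\{\frac12\|\sum_ty_tx_t\|^2_{V_n,\rho}-C\}\prod_t\phi(y_t)$. Integrating over $y$ gives $C\ge w_\rho(V_n)/2$, and \eqref{eq:sandwich} completes the proof.
\end{proof}

We make no claim that this forecaster is computationally efficient.

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:triangular}}

Let $M_{ks}=\la\eta_s,y_k\ra$. Changing the sign of any $\eta_s$ alters neither side, so assume $M_{ss}\ge0$. Write $\Gamma=\Gamma_r(\sum_sy_s\otimes y_s)$ and $f(z)=\|\sum_kz_ky_k\|^2/2r$. Then
\[
\mu(z)=e^{\Gamma/2-f(z)}\prod_k\phi(z_k)
\]
is a probability density on $\R^n$. Its conditional densities $\mu_k(z_k\,|\,z_{k+1},\dots,z_n)$ are positive and continuous.

We construct $z\sim\mu$ from $g_1,\dots,g_n$, in reverse order. For $k=n,n-1,\dots,1$, let $z_k$ be the image of $g_k$ under the increasing map that sends $N(0,1)$ to $\mu_k(\cdot\,|\,z_{k+1},\dots,z_n)$. Then $z_k$ is a function of $g_k,\dots,g_n$. It is continuously differentiable in $g_k$, and the derivative $J_k>0$ satisfies $\mu_k(z_k|z_{k+1},\dots,z_n)J_k=\phi(g_k)$. Multiplying over $k$ and taking logarithms gives
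\begin{equation}\label{eq:jacobian}
\tfrac12\Gamma=f(z)+\sum_k\Big(\tfrac12z_k^2-\tfrac12g_k^2-\log J_k\Big).
\end{equation}

Let $L_{ks}=\E[z_kg_s]$. Then $L_{ks}=0$ for $s<k$, by independence. Gaussian integration by parts for increasing functions gives $\E J_k=L_{kk}\in(0,\infty)$. Thus each $\log J_k$ has an integrable positive part. Their sum is integrable by \eqref{eq:jacobian}, so each of them is integrable. Jensen's inequality gives $\E\log J_k\le\log L_{kk}$, and Bessel's inequality gives $\E z_k^2\ge\sum_{s\ge k}L_{ks}^2$. Taking expectations in \eqref{eq:jacobian},
\begin{equation}\label{eq:entropy}
\tfrac12\Gamma\ge\E f(z)+\sum_k\Big(\tfrac12(L_{kk}^2-1)-\log L_{kk}\Big)+\frac12\sum_{k<s}L_{ks}^2.
\end{equation}
On the other hand, since $\la\theta,x\ra\le\frac r2\|\theta\|^2+\frac1{2r}\|x\|^2$,
\begin{align*}
\frac r2\E\Big\|\sum_sg_s\eta_s\Big\|^2+\E f(z)&\ge\E\Big\la\sum_sg_s\eta_s,\sum_kz_ky_k\Big\ra=\sum_{k\le s}L_{ks}M_{ks}\\
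&\ge\sum_kL_{kk}M_{kk}-\frac12\sum_{k<s}\big(L_{ks}^2+M_{ks}^2\big).
\end{align*}
Adding this to \eqref{eq:entropy} yields
\[
\frac r2\E\Big\|\sum_sg_s\eta_s\Big\|^2+\frac12\Gamma\ge\sum_k\Big(L_{kk}M_{kk}+\tfrac12(L_{kk}^2-1)-\log L_{kk}\Big)-\frac12\sum_{k<s}M_{ks}^2.
\]
The $k$th bracket is at least $\varphi(M_{kk})$, which proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:template}}\label{proof:template}

\emph{A scalar inequality.} We claim that, for all real $u$ and $b$,
\begin{equation}\label{eq:chi}
\chi(u)-\tfrac12(u-b)^2\le\varphi(b).
\end{equation}
Since $\chi$ and $\varphi$ are even, we may assume $u,b\ge0$. For $u\le1$ the left side equals $ub-b^2/2$, which is largest at $u=1$. For $u\ge1$ and any $l>0$,
\[
lb+\tfrac12l^2+\tfrac12(u-b)^2\ge lu\ge1+\log u+\log l.
\]
Rearranging and minimizing over $l$ gives \eqref{eq:chi}. Taking $u=\lambda-a$, we obtain
\begin{equation}\label{eq:onestep}
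\lambda(a+b)-\tfrac12(a+b)^2\le\log h_\lambda(a)+\varphi(b).
\end{equation}

\emph{Reductions.} Let $\tau\le n$ be a stopping time. Multiplying $Y_t$ and $c_t$ by $1\{t\le\tau\}$ preserves \eqref{eq:hyp}, because $h_\lambda(0)=1$. So it suffices to prove $\E e^{Z_n}\le1$.

The set $\Theta$ is separable and the function being maximized is continuous. By monotone convergence, we may therefore restrict the supremum to a finite set $\Theta_0\subseteq\Theta$. Call the resulting variable $Z$, and let $\hat\theta$ be a measurable maximizer. Let $K$ be the convex hull of $\Theta_0$, and let
\[
A=\Big\{\max_{s\le n}\|Y_s\|\le R,\ \max_{s\le n}\sup_{\theta\in K}|c_s(\theta)|\le R\Big\}.
\]
These events increase to the whole space as $R\to\infty$. So it suffices to prove $\E[1_Ae^Z]\le1$ when $P(A)>0$.

By \eqref{eq:jensen}, $Z$ is bounded on $A$. Define $Q$ by $dQ/dP=1_Ae^Z/\E[1_Ae^Z]$. Then
\[
\log\E[1_Ae^Z]=\E_QZ-\kl(Q\|P),
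\]
and our goal is to show that $\E_QZ\le\kl(Q\|P)$. Every quantity integrated against $Q$ below is $Q$-almost surely bounded.

\emph{The martingale of the maximizer.} For $0\le s\le n$, let
\[
\theta_s=\sum_{\vartheta\in\Theta_0}Q(\hat\theta=\vartheta\,|\,\F_s)\,\vartheta,
\]
choosing versions so that $\theta_s\in K$ everywhere. This is a $Q$-martingale with $\theta_n=\hat\theta$, $Q$-almost surely. Put
\[
\eta_s=\theta_s-\theta_{s-1},\qquad a_s=\la\theta_{s-1},Y_s\ra,\qquad b_s=\la\eta_s,Y_s\ra,\qquad r=\rho/\beta^2.
\]
Then, for each $k\le n$,
\begin{align}
\E_Q\la\hat\theta,Y_k\ra&=\E_Q[a_k+b_k],\notag\\
\E_Q\la\hat\theta,Y_k\ra^2&=\E_Q\Big[(a_k+b_k)^2+\sum_{s>k}\la\eta_s,Y_k\ra^2\Big],\notag\\
\E_Qc_k(\hat\theta)&\ge\E_Qc_k(\theta_{k-1}),\notag\\
\rho\,\E_Q\|\hat\theta\|^2&\ge r\,\E_Q\E_g\Big\|\sum_sg_s\eta_s\Big\|^2.\label{eq:usebeta}
\end{align}
The first two lines hold because $Y_k$ is $\F_k$-measurable, so that $(\la\theta_s,Y_k\ra)_{s\ge k}$ is a $Q$-martingale starting at $a_k+b_k$. The third is Jensen's inequality given $\F_{k-1}$. The fourth is Definition~\ref{def:beta}, applied under $Q$.

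Let $N=\prod_{s\le n}h_\lambda(a_s)e^{-c_s(\theta_{s-1})}$. Combining the four lines with \eqref{eq:onestep},
\[
\E_QZ\le\E_Q\log N+\E_Q\Big[\sum_s\varphi(b_s)-\frac12\sum_{k<s}\la\eta_s,Y_k\ra^2-\frac r2\E_g\Big\|\sum_sg_s\eta_s\Big\|^2-\frac12\Gamma_r(W_n)\Big].
\]
By Lemma~\ref{lem:triangular}, the bracket is nonpositive on every path. Each $\theta_{s-1}$ is bounded, $\Theta$-valued and $\F_{s-1}$-measurable, so \eqref{eq:hyp} gives $\E_PN\le1$. The Donsker--Varadhan inequality now gives
\[
\E_Q\log N\le\kl(Q\|P)+\log\E_PN\le\kl(Q\|P),
\]
which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

Multiplying the design vectors by $1\{t\le\tau\}$ reduces the claim to a fixed time $n$.

\emph{Gaussian noise.} Suppose that each $\eps_t$ is standard normal and independent of $\F_{t-1}$. Revealing its coordinates one at a time, we may assume $k=1$. Enlarge the probability space with independent Brownian bridges $B^1,\dots,B^n$. Then $u\mapsto u\eps_t+B^t_u$ is a Brownian motion on $[0,1]$, independent of $\F_{t-1}\vee\sigma(B^1,\dots,B^{t-1})$.

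Let $\eps_t^{1},\dots,\eps_t^{m}$ be its increments over the grid of mesh $1/m$, and put $Y_{t,i}=\eps_t^{i}x_t$. We refine the filtration by revealing these increments in order. All of $\F_t$ and $B^t$ is revealed together with the last one. Each $\eps_t^i$ is then $N(0,1/m)$ and independent of the past.

Fix $\lambda\in(0,1)$. If $|a|\le1-\lambda$ then $h_\lambda(a)=e^{\lambda a-a^2/2}$, and $h_\lambda\le2$ everywhere. Hence
\[
h_\lambda(a)\le e^{\lambda a-a^2/2}+2a^4/(1-\lambda)^4.
\]
For a symmetric random variable $a$, we have $\E e^{\lambda a-a^2/2}=\E[\cosh(\lambda a)e^{-a^2/2}]\le1$. So \eqref{eq:hyp} holds on $\Theta=X^*$ with
\[
c_{t,i}(\theta)=\frac{6\la\theta,x_t\ra^4}{m^2(1-\lambda)^4}.
\]

Apply Proposition~\ref{prop:template} at the last of the $nm$ steps. The increments sum to $S_n$. Their quadratic variation is $\sum_tq_{t,m}\,x_t\otimes x_t$, where $q_{t,m}=\sum_i(\eps_t^i)^2$. As $m\to\infty$ through powers of two, $q_{t,m}\to1$ almost surely, and $\sum_{t,i}c_{t,i}(\theta)\to0$ for every $\theta$. By bounded convergence, $\Gamma_{\rho/\beta^2}(\sum_tq_{t,m}x_t\otimes x_t)\to\Gamma_{\rho/\beta^2}(V_n)$.

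The lower limit of a supremum is at least the supremum of the limits. So Fatou's lemma and \eqref{eq:offset} give
\[
\E\exp\Big\{\frac{\lambda^2}2\|S_n\|^2_{V_n,\rho}-\frac12\Gamma_{\rho/\beta^2}(V_n)\Big\}\le1.
\]
Let $\lambda\uparrow1$ and use monotone convergence.

\emph{Dominated noise.} By Strassen's theorem, two laws on $\R^k$ in convex order admit a martingale coupling. The coupling can be chosen measurably when the laws depend measurably on a parameter \cite{leskela2017}. Apply this to the conditional law of $\eps_t/\sigma$ and $N(0,I_k)$. Using uniform variables $U_1,\dots,U_n$, independent of each other and of $\F_n$, we obtain $\F_t\vee\sigma(U_t)$-measurable vectors $\tilde\eps_t$ such that
\[
\tilde\eps_t\,|\,\F_{t-1}\sim N(0,I_k),\qquad\E[\tilde\eps_t\,|\,\F_n]=\eps_t/\sigma.
\]
These vectors are standard Gaussian noise for the filtration $\F_t\vee\sigma(U_1,\dots,U_t)$. So the Gaussian case applies to $\tilde S_n=\sum_{t,j}\tilde\eps_{t,j}x_{t,j}$. The design is $\F_n$-measurable, and the conditional mean of $\tilde S_n$ given $\F_n$ is $S_n/\sigma$. Since $x\mapsto\exp(\frac12\|x\|_{V_n,\rho}^2)$ is convex, Jensen's inequality given $\F_n$ completes the proof.\qed

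\subsection{Proof of Theorem~\ref{thm:optimal}}\label{proof:optimal}

We omit $V$ from the notation. For $z\in\R^n$, let $Tz=\sum_sz_sy_s$ and $f_r(z)=\|Tz\|^2/2r$. Since $V(\theta)=|T^*\theta|^2$, Fenchel duality and \eqref{eq:offset} give
\begin{equation}\label{eq:moreau}
F_r(z):=\tfrac12\|Tz\|_{V,r}^2=\min_{a\in\R^n}\big\{\tfrac12|a|^2+f_r(z-a)\big\}.
\end{equation}
Thus $F_r$ is the Moreau envelope of $f_r$. It is convex and 2-homogeneous, and the unique minimizer in \eqref{eq:moreau} is $\nabla F_r(z)$. This gradient is Lipschitz, with $0\preceq\nabla^2F_r\preceq I$ almost everywhere. Also $m_r=2\E F_r(g)$. By the definition of the norm, $m_r$ is nonincreasing in $r$, while $rm_r$ is nondecreasing and at most $\E\|G_V\|^2$.

\emph{First inequality in \eqref{eq:sandwich}.} Let $g,g'$ be independent standard Gaussian vectors. Write $g=a+b$ with $F_r(g)=\frac12|a|^2+f_r(b)$. Since $(x+y)^2\le3x^2+\frac32y^2$,
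\[
f_r\big((g+g')/\sqrt2\big)\le\tfrac32f_r(b)+f_{4r/3}(a+g').
\]
Shifting the Gaussian density and using that $f_{4r/3}$ is even,
\[
\E_{g'}e^{-f_{4r/3}(a+g')}=e^{-|a|^2/2}\,\E_{g'}\big[e^{-f_{4r/3}(g')}\cosh\la a,g'\ra\big]\ge e^{-|a|^2/2-\Gamma_{4r/3}/2}.
\]
Therefore $e^{-\Gamma_r/2}\ge e^{-\Gamma_{4r/3}/2}\,\E e^{-\frac32F_r(g)}$. By Jensen's inequality, $\Gamma_r\le\Gamma_{4r/3}+\frac32m_r$.

Iterate this along $r_j=(4/3)^j\rho$. Since $\Gamma_r\to0$ by \eqref{eq:jensen}, we get $\Gamma_\rho\le\frac32\sum_{j\ge0}m_{r_j}$. For $r\ge r_j$ we have $m_r\ge m_{r_j}r_j/r$, so $\int_{r_j}^{r_{j+1}}m_r\,dr/r\ge m_{r_j}/4$. This proves the first inequality.

\emph{Inequality \eqref{eq:log}.} Integrate the bound $m_r\le\min\{m_\rho,\E\|G_V\|^2/r\}$, splitting the range at $\E\|G_V\|^2/m_\rho\ge\rho$.

\emph{Second inequality in \eqref{eq:sandwich}.} Fix $r$, and write $F=F_r$ and $f=f_r$. Let $\Psi(z)=\frac12|z|^2-F(z)$. Taking $a=\|T\|^2z/(\|T\|^2+r)$ in \eqref{eq:moreau} shows that $\Psi(z)\ge r|z|^2/(2\|T\|^2+2r)$. Let $z$ have density proportional to $e^{-\Psi}$, and put $p=\nabla\Psi(z)=z-\nabla F(z)$.

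We have $e^{w_r/2}=(2\pi)^{-n/2}\int e^{-\Psi}$, and the envelope theorem gives $-r\,\partial_rF_r(z)=f(p)\le|z|^2/2$. Differentiating under the integral,
\begin{equation}\label{eq:wder}
-r\,\partial_rw_r=2\E f(p).
\end{equation}
For every Lipschitz vector field $v$, integration by parts gives $\E\la v(z),p\ra=\E\operatorname{div}v(z)$; this is the identity behind the Stein kernels of \cite{fathi2019}. Euler's identity gives $2F=|\nabla F|^2+\la p,\nabla F\ra$, while \eqref{eq:moreau} gives $2F=|\nabla F|^2+2f(p)$. Hence
\[
\E\Tr\nabla^2F(z)=\E\la p,\nabla F(z)\ra=2\E f(p).
\]

Let $g$ be independent of $z$. For $0<t<1$, put
\[
\zeta_t=\sqrt{1-t}\,p+\sqrt t\,g,\qquad H_t=\E_g\nabla^2F(\zeta_t),
\]
so that $0\preceq H_t\preceq I$. Integrate by parts in $g$, and then in $z$ with the field $v(z)=\E_g\nabla F(\zeta_t)$. This gives
\begin{align*}
\frac d{dt}\E F(\zeta_t)&=\frac12\E\Tr\big(H_t(I-\nabla^2\Psi(z))\big)=\frac12\E\Tr\big(H_t\nabla^2F(z)\big)\\
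&\le\frac12\E\Tr\nabla^2F(z)=\E f(p).
\end{align*}
Since $F\le f$, it follows that $m_r/2=\E F(g)\le\E F(p)+\E f(p)\le2\E f(p)$. By \eqref{eq:wder}, $m_r/r\le-2\,\partial_rw_r$. Integrating over $r\ge\rho$ and using $w_r\ge0$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:necessary}}\label{proof:necessary}

(a) We may assume that the right side is finite. The e-process property, Jensen's inequality and \eqref{eq:jensen} give
\[
\E\big[\rho\|S_n\|_{V_n,\rho}^2\big]\le\rho\,\E\Gamma_{\rho/b^2}(V_n)\le b^2\,\E\|G_{V_n}\|^2.
\]
As $\rho\to\infty$, $\rho\|S_n\|_{V_n,\rho}^2$ increases to $\|S_n\|^2$. Apply monotone convergence.

(b) We use the standard tree example against decoupling in $c_0$ (cf.\ \cite{garling1990}). Index the coordinates by $v\in\{\pm1\}^n$, and let $v^*_s=\operatorname{sign}\eps_s$. Define the predictable design
\[
x_s(v)=v_s\,1\{v_j=v_j^*\text{ for all }j<s\}.
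\]
Testing with the coordinate functional at $v^*$ gives $\|S_n\|_{V_n,n}^2\ge(\sum_s|\eps_s|)^2/2n$. By the law of large numbers, this lower bound is $(1+o(1))n/\pi$ in probability.

Let $R_j=\sum_{s\le j}g_sv_s^*$. The coordinate of $G_{V_n}$ at $v^*$ is $R_n$. If $v$ first differs from $v^*$ at position $j$, the coordinate at $v$ is $2R_{j-1}-R_j$. Doob's inequality gives $\E_g\|G_{V_n}\|^2\le9\,\E_g\max_jR_j^2\le36n$. Now use \eqref{eq:jensen}.\qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{proof:general}

We check that $h_1(a)\le1+a+a^2$ for all $a$.
\begin{itemize}
\item For $a<0$, $h_1(a)=1/(1-a)=1+a+a^2/(1-a)$.
\item For $0\le a\le2$, $h_1(a)=e^{a-a^2/2}\le1+a$.
\item For $a>2$, $h_1(a)=1/(a-1)\le1$.
\end{itemize}
Since $\E_{t-1}Y_t=0$, condition \eqref{eq:hyp} holds with $\lambda=1$, $\Theta=X^*$ and $c_t(\theta)=\E_{t-1}\la\theta,Y_t\ra^2$. Proposition~\ref{prop:template} and \eqref{eq:offset} give the result.\qed

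\subsection{Proof of Theorem~\ref{thm:eb}}\label{proof:eb}

Take $\lambda=1/2$ and $\Theta=\{\theta:\|\theta\|\le1/(2c)\}$. For $\theta\in\Theta$, the variable $a=\la\theta,Y_t\ra$ satisfies $|a|\le1/2$. Hence $h_{1/2}(a)=e^{a/2-a^2/2}\le1+a/2$, where we used $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. So \eqref{eq:hyp} holds with $c_t(\theta)=\frac12\la\theta,\mu-\hat\mu_{t-1}\ra$.

Let $S_t=\sum_{s\le t}(\xi_s-\mu)$. By Proposition~\ref{prop:template}, with probability $1-\delta$, for all $t$ and all $\theta\in\Theta$,
\[
\la\theta,S_t\ra\le W_t(\theta)+\rho\|\theta\|^2+\Delta_t.
\]
Let $\theta_0$ satisfy $W_t(\theta_0)+\rho\|\theta_0\|^2=1$, and put $u=\min\{\sqrt{\Delta_t},\sqrt\rho/(2c)\}$. Then $u\theta_0\in\Theta$, and so
\[
\la\theta_0,S_t\ra\le u+\Delta_t/u\le2\sqrt{\Delta_t}+2c\Delta_t/\sqrt\rho.
\]
Take the supremum over $\theta_0$.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{proof:smooth}

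By duality \cite{bcl1994}, the norm of $X^*$ satisfies $\|u+v\|^2+\|u-v\|^2\ge2\|u\|^2+2D^{-2}\|v\|^2$. Thus its square is strongly convex, and martingales in $X^*$ satisfy $\E\|\theta_s\|^2\ge\E\|\theta_{s-1}\|^2+D^{-2}\E\|\eta_s\|^2$. In Appendix~\ref{proof:template}, put $r=\rho/D^2$ and replace \eqref{eq:usebeta} by
\[
\rho\,\E_Q\|\hat\theta\|^2\ge r\sum_s\E_Q\|\eta_s\|^2.
\]

In place of Lemma~\ref{lem:triangular} we use a termwise bound. Let $\ell=\|Y_s\|_{W_{s-1},r}$ and $u^2=W_{s-1}(\eta_s)+r\|\eta_s\|^2$, so that $|b_s|\le\ell u$. Choosing $l=(1+\ell^2)^{-1/2}$ in the definition of $\varphi$,
\[
\varphi(b_s)-\tfrac12u^2\le l\ell u-\tfrac12u^2+\tfrac12(l^2-1)-\log l\le\tfrac12\log(1+\ell^2).
\]
Summing over $s$ proves the template with $\Lambda_r$, which is again bounded on the event $A$. Theorems~\ref{thm:general} and~\ref{thm:eb} follow as before.

For Theorem~\ref{thm:main}, it remains to check the limit $m\to\infty$. For $x\ne0$,
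\[
\|x\|_{W,r}^{-2}=\inf\{W(\theta)+r\|\theta\|^2:\la\theta,x\ra=1\}.
\]
So adding $q\,x\otimes x$ to $W$ increases this quantity by exactly $q$. The $m$ terms of $\Lambda_r$ that belong to round $t$ therefore telescope to $\log(1+q_{t,m}\|x_t\|^2_{W,r})$, where $W=\sum_{s<t}q_{s,m}\,x_s\otimes x_s$. Since $q_{s,m}\to1$ for each $s$, the sum over $t$ converges to $\Lambda_r(x_1,\dots,x_n)$. The rest of Appendix~\ref{proof:main} is unchanged.\qed

\end{document}
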